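# Totally nonnegative Hurwitz matrices of arbitrarily many doubly infinite series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edrei described the doubly infinite series whose Toeplitz matrix is totally nonnegative. Dyachenko described the pairs of such series whose Hurwitz-type matrix is totally nonnegative. We solve the problem for any number M of series, giving both an analytic criterion and a bijective parametrization. Up to a common Edrei factor, every solution is the generating function of a renormalized number of ascents in an infinite word with independent letters. We deduce a sharp sector theorem for multipliers, and we extend the parametrization to a continuum of series.

## 1. Introduction

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. Fix $M\ge1$. For a real sequence $f=(f_k)_{k\in\mathbb Z}$ put
$$
f(x)=\sum_k f_kx^k,\qquad H_M(f)=(f_{j-Mi})_{i,j\in\mathbb Z},\qquad p_j(z)=\sum_i f_{j+Mi}z^i .
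$$
The *sections* $p_0,\dots,p_{M-1}$ are $M$ arbitrary doubly infinite series, and $p_{j-M}=zp_j$. Transposing $H_M(f)$ and reversing both indices gives the generalized Hurwitz matrix $(f_{Mj-i})$, which has the same minors. For $M=2$ this is the Hurwitz-type matrix $H(p_1,p_0)$ of [D2].

### Known results

**One series.** A sequence is a *Pólya frequency* (PF) sequence if its matrix $H_1$ is TN. By Edrei [E], a nonzero PF sequence is geometric or its series converges in an annulus. The nonzero summable PF sequences are exactly the Laurent coefficients on $|z|=1$ of the functions
$$
Cz^m e^{\gamma_+z+\gamma_-/z}\prod_i\frac{(1+\alpha_i^+z)(1+\alpha_i^-/z)}{(1-\beta_i^+z)(1-\beta_i^-/z)}. \tag{1}
$$
Here $C>0$, $m\in\mathbb Z$, the other parameters are nonnegative and summable, and $\beta_i^\pm<1$. We denote this class by $\mathcal E$.

**Two series.** An *$\mathcal S$-function* is a holomorphic function $F$ on $\mathbb C\setminus(-\infty,0]$ that is nonnegative on $(0,\infty)$ and satisfies $\operatorname{Im}z\cdot\operatorname{Im}F(z)\ge0$. Let $p_0,p_1$ be nonzero and convergent near $|z|=1$. Dyachenko [D2, D3] proved that $H_2(f)$ is TN if and only if $p_0,p_1\in\mathcal E$ and $p_0/p_1$ is an $\mathcal S$-function. This extended results on polynomials [A, K, HT] and on one-sided series [D1].

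**Three or more series.** To my knowledge, only partial results were known.

- For polynomials of degree $n$, Goodman and Sun [GS] showed that positivity of $n$ special minors implies total nonnegativity.
- Holtz, Khrushchev and Kushel [HKK] related these minors to a generalized Euclidean algorithm. They proved that total nonnegativity excludes zeros in $|\arg x|<\pi/M$.
- Dyachenko [D3] extended this necessary condition to doubly infinite series and left the question of sufficient conditions open.
- Athanasiadis and Wagner [AW] proved closure properties for one-sided series, under the name *full interlacing*. They showed that the two-series condition on every pair of sections is not sufficient.

The factorization theory of Lam and Pylyavskyy [LP] is related, but concerns invertible square blocks and one-sided series.

### Normalization

Suppose $f\ne0$ and $H_M(f)$ is TN. Apply Edrei's theorem, and apply [D2, Lemma 14] to pairs of nonzero sections. Either $f_{k+M}=\lambda f_k$ for some $\lambda>0$, or $f(x)$ converges in an annulus. In the first case the matrix has rank one, and every nonnegative sequence of this kind occurs.

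The substitution $f_k\mapsto ct^kf_k$ with $c,t>0$ only rescales rows and columns. It therefore suffices to treat *normalized* sequences: those for which $f(x)$ converges in a neighbourhood of $|x|=1$ and $f(1)=1$.

### New results

Let $W(u_0,\dots,u_n)=\det\big([(z-1)^a]\,u_b\big)_{a,b=0}^n$ be the determinant of Taylor coefficients at $1$. It is a positive multiple of the Wronskian at $1$. Our analytic condition is
$$
W(p_{j_0},\dots,p_{j_n})\ge0\qquad\text{for all } n\ge0 \text{ and all integers } j_0>\dots>j_n. \tag{W}
$$

For the parametrization, let $\xi_0,\xi_1,\dots$ be independent random variables and let $\varepsilon_n=\varepsilon_n(\xi_n,\xi_{n+1})\in\{0,1\}$. Put
$$
A_N=\sum_{n<N}\varepsilon_n,\qquad \mathcal F_N=\sigma(\xi_0,\dots,\xi_N),\qquad \tau_n=\mathbb E\operatorname{Var}(\varepsilon_{n-1}+\varepsilon_n\mid\xi_{n-1},\xi_{n+1}).
$$
Suppose $\sum_{n\ge1}\tau_n<\infty$. Lemma 9 shows that there is a unique constant $\kappa\in[0,1)$ for which
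$$
K=\kappa+\lim_{N\to\infty}\big(\mathbb E[A_{N+1}\mid\mathcal F_N]-\mathbb EA_{N+1}\big) \tag{2}
$$
exists and is an integer almost surely. We call $K$ the *renormalized sum* of the $\varepsilon_n$.

Now let $\xi_n$ have law $w^{(n)}$ on $\{0,\dots,M-1\}$, and let $\varepsilon_n=\mathbf 1[\xi_n<\xi_{n+1}]$. Then $\tau_n$ is an explicit polynomial:
$$
\tau_n=\sum_{a,b}w^{(n-1)}_aw^{(n+1)}_b\,\pi_n(a,b)\big(1-\pi_n(a,b)\big),\qquad 
\pi_n(a,b)=\sum_{r:\ a<r<b\ \text{or}\ b\le r\le a}w^{(n)}_r .
$$
Call $\mathbf w=(w^{(n)})_{n\ge0}$ *admissible* if $\operatorname{supp}w^{(n+1)}\subseteq\operatorname{supp}w^{(n)}$ for all $n$ and $\sum\tau_n<\infty$. In that case put
$$
\Phi_r^{\mathbf w}(z)=\mathbb E\big[z^K\,\mathbf 1[\xi_0=r]\big],\qquad 0\le r<M .
$$

**Theorem 1.** *For every $M\ge1$ and every normalized $f$, the following are equivalent.*

*(a) $H_M(f)$ is TN.*

*(b) Each section is zero or belongs to $\mathcal E$, and (W) holds.*

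*(c) There are an admissible $\mathbf w$ and $g\in\mathcal E$ with $g(1)=1$ such that $p_r=g\,\Phi_r^{\mathbf w}$ for $0\le r<M$.*

*Every such pair $(\mathbf w,g)$ occurs, and $f$ determines the pair uniquely. The nonzero functions $\Phi^{\mathbf w}_r$ have the form (1) with all $\gamma_\pm$ and $\beta_i^\pm$ equal to zero, and they have no common zero in $\mathbb C\setminus\{0\}$.*

Multiplying all the $u_b$ by a function $g$ multiplies $W$ by $g(1)^{n+1}$. So (W) is a condition on the ratios of the sections. It takes the place of the $\mathcal S$-function condition, and (a)⇔(b) extends the main theorem of [D2] to all $M$.

The parameters are easy to choose. For $M\geq2$, take any $w^{(n)}$ of full support with $\sum\mathbb P(\xi_n\ne y_n)<\infty$, where $y=0001\,0001\cdots$. This is admissible because $\tau_n\le\mathbb P(\xi_n\neq y_n)$. Changing a letter in a block of $y$ can either raise or lower the number of ascents, so all $M$ resulting series are doubly infinite.

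The next theorem gives a sufficient condition in terms of zeros, complementing the necessary condition of [HKK, D3].

**Theorem 2.** *Let $M\ge2$. Let $h$ be a real polynomial with $h(0)>0$ whose zeros all lie in $|\arg(-x)|\le\pi/M$. If $H_M(f)$ is TN, then so is $H_M(hf)$. In particular $H_M(h)$ is TN.*

*The angle is sharp: for $\pi/M<\theta\le\pi$, multiplication by $1+2x\cos\theta+x^2$ does not preserve total nonnegativity of $H_M$.*

The case $M=2$, $f=1$ is the Asner–Kemperman theorem [A, K]. Sharpness is asserted for the multiplier property, not for the special case $f=1$.

Finally we allow a continuum of sections. Let $\mathcal R$ be the set of probability measures $\mu$ on $\mathbb R$ such that $(\mu(I_j-i))_{i\in\mathbb Z,\,1\le j\le m}$ is TN for all bounded intervals $I_1<\dots<I_m$. Measures on $M^{-1}\mathbb Z$ give back the previous problem. Continuous densities in $\mathcal R$ are the *ripplets* of integral one, in the sense of Goodman and Micchelli [GM].

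Let $\chi_n:[0,1)\to[0,1)$, $n\ge0$, be nondecreasing maps, identified when equal almost everywhere. Take the $\xi_n$ uniform on $[0,1)$ and $\varepsilon_n=\mathbf 1[\xi_n<\chi_{n+1}(\xi_{n+1})]$. Call $(\chi_n)$ *admissible* if $\sum\tau_n<\infty$ and, for each $n$, the variable $\chi_{n+1}(\xi_{n+1})$ almost surely avoids the open intervals on which $\chi_n$ is constant.

**Theorem 3.** *A measure belongs to $\mathcal R$ if and only if it is the law of $\chi_0(\xi_0)+K+Z$, where $(\chi_n)$ is admissible and $Z$ is an independent integer-valued variable with generating function in $\mathcal E$. The sequence $(\chi_n)$ and the law of $Z$ are unique.*

**Method.** A doubly infinite series has no leading coefficient, so no Euclidean algorithm is available. We use instead an algorithm of Schur type at the interior point $z=1$. It builds on Whitney's reduction [Wh] and on the removal of poles in [AESW, D2, LP]. Its transfer matrix is familiar from the enumeration of ascents [SV], and the factor $1+x+\dots+x^{M-1}$ is familiar from subdivision, the setting of [GS]. The independence argument in Lemma 9 is in the spirit of Yor's treatment of Tsirelson's equation [Y].

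## 2. Two lemmas on differences

An *initial minor* of order $k$ uses the first $k$ rows and any $k$ columns. Fekete's lemma [P, §2.1] says that if all initial minors on consecutive columns are positive, then all initial minors are positive. The following is a version of Whitney's reduction.

**Lemma 4.** *Let $V$ be a finite matrix whose first row consists of ones. Form $U$ by deleting that row and taking the differences $v_{b+1}-v_b$ of consecutive columns. If the initial minors of $V$ are nonnegative, so are those of $U$. If $V$ is TN, so is $U$.*

*Proof.* To treat order $k$, keep only the first $k+1$ rows of $V$. If they are dependent, so are the $k$ rows of $U$, and the minors vanish.

Otherwise multiply $V$ on the right by $(t^{(a-b)^2})_{a,b}$. For $0<t<1$ this matrix has only positive minors, and it tends to the identity as $t\to0$. By Cauchy–Binet all initial minors of the product are positive. After rescaling columns to restore the first row, we may thus assume by continuity that the initial minors of $V$ are positive.

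The initial minor of $U$ on columns $b,\dots,b+l-1$ equals that of $V$ on columns $b,\dots,b+l$. Fekete's lemma now gives the first claim. For the second, apply the first claim to the top row together with any set of other rows. ∎

**Lemma 5.** *Let $S=(s_{ij})_{i,j\in\mathbb Z}$. Suppose that, with the other index fixed, $s_{ij}\to1$ as $i\to-\infty$ or $j\to+\infty$, and $s_{ij}\to0$ as $i\to+\infty$ or $j\to-\infty$. If one of the matrices*
$$
S,\qquad (s_{ij}-s_{i,j-1}),\qquad (s_{ij}-s_{i+1,j})
$$
*is TN, then all three are.*

*Proof.* Suppose $S$ is TN. Letting a row index tend to $-\infty$ shows that each finite submatrix stays TN when a top row of ones is added. By Lemma 4 the second matrix is TN.

Conversely, $S$ is obtained from the second matrix by partial summation along rows. This is multiplication by a triangular matrix of ones, which is TN.

Applying this equivalence to $(s_{-j,-i})$ handles the third matrix. ∎

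Let $B$ denote multiplication of $f(x)$ by $1+x+\dots+x^{M-1}$. For an $M$-periodic sequence $w$, let $(D_wf)_k=w_kf_k$. Vectors indexed by $0,\dots,M-1$ are always extended periodically.

If $f$ is summable with sum $1$, apply Lemma 5 to $s_{ij}=\sum_{k\le j-Mi}f_k$. The two difference matrices are $H_M(f)$ and $H_M(Bf)$. Also, $D_w$ only rescales columns. Hence, on summable sequences,
$$
B\ \text{ and }\ D_w\ (w\ge0)\ \text{ preserve total nonnegativity of } H_M. \tag{3}
$$

## 3. The algorithm

**Lemma 6.** *Let $f$ be normalized and satisfy (W). There is exactly one pair consisting of a probability vector $w$ and a normalized sequence $\hat f$ such that*
$$
f=D_wB\hat f,\qquad \hat f_k=0\ \text{ whenever } w_k=0 .
$$
*Moreover $w_j=p_j(1)$, and $\hat f$ satisfies (W).*

*Proof.* Put $w_j=p_j(1)$. By (W) and the normalization, this is a probability vector.

We first show that $w_j=0$ implies $p_j\equiv0$. Suppose $p_j$ has a zero of finite order $m\ge1$ at $1$. Choose $l$ with $w_l>0$. Any $m$ sections with decreasing indices in $l+M\mathbb Z$ have the form $z^{k_1}p_l,\dots,z^{k_m}p_l$ with $k_1<\dots<k_m$. Their determinant $W$ equals $w_l^m\det\big(\binom{k_b}{a}\big)$, which is positive by Vandermonde's formula.

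Inserting $p_j$ in its place in the list multiplies this determinant by $\pm[(z-1)^m]p_j\ne0$, with the sign determined by the position. Choose the $m$ indices first all greater than $j$, and then with exactly one smaller than $j$. The two results have opposite signs, contradicting (W).

Define $q_j=p_j/w_j$ if $w_j>0$, and $q_j=q_{j-1}$ otherwise. Then $p_j=w_jq_j$, $q_j(1)=1$ and $q_{j-M}=zq_j$ for all $j$. Set
$$
\hat p_j=\frac{q_{j-1}-q_j}{z-1}. \tag{4}
$$
These functions are holomorphic near $|z|=1$ and satisfy $\hat p_{j-M}=z\hat p_j$. So they are the sections of a sequence $\hat f$, and $\hat p_j=0$ when $w_j=0$. Telescoping gives
$$
\hat p_j+\hat p_{j-1}+\dots+\hat p_{j-M+1}=q_j .
$$
Thus $B\hat f$ has sections $q_j$. It follows that $f=D_wB\hat f$ and $\hat f(1)=1$.

For uniqueness, take any pair as in the statement and let $q_j$ be the sections of $B\hat f$. They satisfy (4) and $q_j(1)=1$. Hence $w_j=p_j(1)$, and $q_j=p_j/w_j$ when $w_j>0$. When $w_j=0$, the support condition and (4) force $q_j=q_{j-1}$. So the pair is the one constructed above.

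Finally, list the Taylor vectors of $q_j,q_{j-1},q_{j-2},\dots$ at $1$ as columns. They arise from the corresponding columns for the $p_j$ by deletion, positive scaling and adjacent repetition. The resulting matrix has nonnegative initial minors and a first row of ones. By (4), the matrix $U$ of Lemma 4 consists of the Taylor vectors of $\hat p_j,\hat p_{j-1},\dots$. Hence $\hat f$ satisfies (W). ∎

Iteration gives the *iterates* $f^{(0)}=f,f^{(1)},\dots$ and probability vectors $w^{(n)}$ with nested supports, such that
$$
f^{(n)}=D_{w^{(n)}}Bf^{(n+1)}. \tag{5}
$$
For the column vectors $P^{(n)}=(p^{(n)}_r)_{0\le r<M}$ of sections, this reads
$$
P^{(n)}=\operatorname{diag}(w^{(n)})\,\mathsf B(z)\,P^{(n+1)},\qquad 
\mathsf B(z)_{rs}=\begin{cases}1,&s\le r,\\ z,&s>r.\end{cases} \tag{6}
$$

## 4. The algorithm preserves the Edrei class

We use the exponential representation [SSV, Theorem 6.10]. The nonzero $\mathcal S$-functions are exactly the functions
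$$
F(z)=F(1)\exp\int_0^\infty\Big(\frac1{1+t}-\frac1{z+t}\Big)\rho(t)\,dt,\qquad F(1)>0,\quad 0\le\rho\le1, \tag{7}
$$
and $\pi\rho(t)=\arg F(-t+i0)$ almost everywhere. In particular, by Montel's theorem, the $\mathcal S$-functions with a given value at $1$ form a compact family.

**Lemma 7.** *Let $p\in\mathcal E$, and let $q\not\equiv0$ be meromorphic in $\mathbb C\setminus\{0\}$ with no negative poles. If $q/p$ or $p/q$ agrees near $1$ with an $\mathcal S$-function $F$, then $q\in\mathcal E$.*

*Proof.* The function $F$ extends to a real meromorphic function in $\mathbb C\setminus\{0\}$. So $\rho$ is almost everywhere the indicator of $\{t:F(-t)<0\}$. Up to a null set, this set is a union of intervals $(a_i,b_i)$ with disjoint closures, locally finite in $(0,\infty)$. By (7),
$$
F=F(1)\prod_i\frac{\ell_{a_i}}{\ell_{b_i}},\qquad \ell_t(z)=\frac{z+t}{1+t},\quad \ell_\infty=1 .
$$
The tails of the integral in (7), at $0$ and at $\infty$, tend to zero locally uniformly in $\mathbb C\setminus\{0\}$. Hence the zeros of $F$ there are the points $-a_i$ and its poles are the points $-b_i$, all simple.

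Since $q$ has no negative poles, one of these two families consists of zeros of $p$. It is the family of poles if $q=pF$, and the family of zeros if $q=p/F$. By (1), that family satisfies $\sum\min(|t|,1/|t|)<\infty$. By interlacing, so does the other.

Write $\ell_t=z(1+t/z)/(1+t)$ for the intervals contained in $(0,1)$. The factors $z$ cancel in each quotient, and the remaining numerator and denominator products converge separately. So $F$ is a quotient of two products of the form (1) without poles or exponential factors. In $q=pF^{\pm1}$, the zeros of the denominator cancel against zeros of $p$. Thus $q\in\mathcal E$. ∎

**Lemma 8.** *If a normalized $f$ satisfies condition (b) of Theorem 1, then so do all its iterates.*

*Proof.* We first prove a claim that uses only (W): *if $0\le r<s<M$ and $w_r,w_s>0$, then $p_r/p_s$ agrees near $1$ with an $\mathcal S$-function.*

By (6), $P^{(0)}=G_NP^{(N)}$, where
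$$
G_N=\operatorname{diag}(w^{(0)})\mathsf B\cdots\operatorname{diag}(w^{(N-1)})\mathsf B .
$$
Since $\mathsf B(1)$ has rank one, Cauchy–Binet shows that all $2\times2$ minors of $G_N$ are divisible by $(z-1)^N$. Let $(u_0,\dots,u_{M-1})^{\mathsf T}$ be the first column of $G_N$. Then $u_j(1)=w_j$ and
$$
p_r/p_s-u_r/u_s=O\big((z-1)^N\big).
$$
By (3), the polynomials $u_j$ are the sections of a sequence whose matrix is TN. Keep only the columns congruent to $r$ or $s$ modulo $M$. The known two-series theorem shows that $u_r/u_s$ is an $\mathcal S$-function. By compactness, a subsequence converges as $N\to\infty$ to an $\mathcal S$-function with the same Taylor series as $p_r/p_s$. This proves the claim.

Now assume (b). By (4), each $\hat p_j$ is meromorphic in $\mathbb C\setminus\{0\}$ without negative poles. Let $s<M$ be the largest index with $\hat p_s\not\equiv0$. Since $\hat f$ satisfies (W), its nonzero sections are positive at $1$, and the claim applies to it. So $\hat p_r/\hat p_s$ is an $\mathcal S$-function for $0\le r\le s$. Therefore so is
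$$
\sum_{r=0}^s\hat p_r/\hat p_s=q_{M-1}/\hat p_s .
$$
Here $q_{M-1}\in\mathcal E$, because it is a positive multiple of a nonzero section of $f$. Lemma 7 gives $\hat p_s\in\mathcal E$. A second application gives $\hat p_r\in\mathcal E$ for every nonzero $\hat p_r$. Induction completes the proof. ∎

## 5. Renormalized sums

We use the general notation $\xi_n,\varepsilon_n,A_N,\mathcal F_N,\tau_n$ of the introduction.

**Lemma 9.**

*(i) Suppose $\sum\tau_n<\infty$. Then the limit in (2) exists almost surely and in $L^2$, and a unique $\kappa\in[0,1)$ makes $K$ integer-valued. The variable $K-A_N$ is a function of $(\xi_n)_{n\ge N}$. There are deterministic values $y_N$ and integers $k_N$ such that*
$$
K_N:=A_{N-1}+\varepsilon_{N-1}(\xi_{N-1},y_N)+k_N\longrightarrow K\quad\text{in }L^2 .
$$

*(ii) Let $Q_n$ be integer-valued variables with $Q_n=Q_{n+1}+\varepsilon_n$ and $Q_0\in L^2$. Suppose that for every $n$ the variable $\xi_n$ is independent of $(\xi_m,Q_m)_{m>n}$, and that the conditional law of $Q_n$ given $\xi_n$ is almost surely PF. Then $\sum\tau_n<\infty$. Moreover, $Z=Q_0-K$ is independent of $(\xi_n)_{n\ge0}$ and has a PF law.*

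*Proof.* (i) Put $Y_N=\mathbb E[A_{N+1}\mid\mathcal F_N]-\mathbb EA_{N+1}$. For every $L>N$ we have $Y_N=\mathbb E[A_L-\mathbb EA_L\mid\mathcal F_N]$, so $(Y_N)$ is a martingale.

The Efron–Stein inequality [BLM, Theorem 3.1] states that $\operatorname{Var}G\le\sum_n\mathbb E\operatorname{Var}(G\mid\xi_m,\ m\ne n)$ for a square-integrable function $G$ of finitely many independent variables. It gives
$$
\mathbb EY_N^2\le\operatorname{Var}A_{N+1}\le\tfrac12+\sum_{n=1}^N\tau_n .
$$
Hence $Y_N$ converges almost surely and in $L^2$ to some $Y$.

For $L\ge N$, the variable $Y_L-A_N$ depends only on $(\xi_n)_{n\ge N}$, so the same holds for $Y-A_N$. Since $A_N$ is an integer, $Y\bmod1$ is a tail variable. By Kolmogorov's zero–one law it is constant. This determines $\kappa$.

Write $K=A_{N-1}+\varepsilon_{N-1}(\xi_{N-1},\xi_N)+R_N$, where $R_N=K-A_N$. Replace $(\xi_N,R_N)$ by an independent copy and call the result $\tilde K$. Then
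$$
\mathbb E(K-\tilde K)^2=2\,\mathbb E\operatorname{Var}(K\mid\mathcal F_{N-1})\to0 .
$$
By Fubini's theorem, some fixed value $(y_N,k_N)$ of the copy gives a mean square error no larger than this average.

(ii) The hypothesis implies that $\mathcal F_{N-1}$ is independent of $(\xi_m,Q_m)_{m\ge N}$. Since $Q_0=A_N+Q_N$,
$$
G:=\mathbb E[Q_0\mid\mathcal F_N]=A_N+\mathbb E[Q_N\mid\xi_N].
$$
Condition on $\xi_N$ and on all $\xi_n$ with $n$ even. Each remaining $\xi_n$ with $0<n<N$ enters $G$ only through its own summand $\varepsilon_{n-1}+\varepsilon_n$. These summands are conditionally independent. Therefore
$$
\sum_{0<n<N,\ n\text{ odd}}\tau_n\le\operatorname{Var}G\le\operatorname{Var}Q_0 .
$$
Conditioning on $\xi_0$, $\xi_N$ and the odd-indexed variables gives the same bound for even $n$. Thus $\sum\tau_n<\infty$.

For every $N$, the variable $Z=Q_N-(K-A_N)$ is a function of $(\xi_m,Q_m)_{m\ge N}$. It is therefore independent of $\mathcal F_{N-1}$. As $N$ is arbitrary, $Z$ is independent of the whole sequence $(\xi_n)$.

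Let $g_k=\mathbb P(Z=k)$. By martingale convergence, almost surely
$$
\mathbb P(Q_0=k\mid\mathcal F_N)\longrightarrow g_{k-K}\qquad\text{for all }k .
$$
As a sequence in $k$, the left side is a shift of the conditional law of $Q_N$ given $\xi_N$, so it is PF. Pointwise limits and shifts of PF sequences are PF. Hence $(g_k)$ is PF. ∎

## 6. Proof of Theorem 1

We first interpret the operator $D_wB$. Let $\hat X=\hat\xi+M\hat Q$ be an integer variable with law $\hat f$, where $0\le\hat\xi<M$. Let $\xi$ be independent of it, with law $w$. Then
$$
X=\xi+M\big(\hat Q+\mathbf 1[\xi<\hat\xi]\big) \tag{8}
$$
is the least integer $\ge\hat X$ that is congruent to $\xi$ modulo $M$. So $\mathbb P(X=k)=w_k\,\mathbb P(k-M<\hat X\le k)$. That is, $X$ has law $D_wB\hat f$.

Note also that (c) says exactly that $f$ is the law of $\xi_0+M(K+Z)$, where $Z$ is independent of $(\xi_n)$ and has generating function $g$.

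**(a)⇒(b).** The Toeplitz matrix of each section is a submatrix of $H_M(f)$. By Edrei's theorem the nonzero sections lie in $\mathcal E$. Next,
$$
[(z-1)^a]\,p_{j_b}=\sum_i\binom ia f_{j_b+Mi}.
$$
For $j_0>\dots>j_n$, the matrix $(f_{j_b+Mi})_{i,b}$ is a submatrix of $H_M(f)$ with both orders reversed, so it is TN. The maximal minors of $\big(\binom ia\big)_{0\le a\le n,\ i\in\mathbb Z}$ are positive by Vandermonde's formula. Cauchy–Binet gives (W). All sums converge because $f_k$ decays exponentially.

**(b)⇒(c).** By Lemma 8, every $f^{(n)}$ is a probability distribution with PF sections.

For each $N$, take $X_N$ with law $f^{(N)}$. Apply (8) successively with independent letters $\xi_{N-1},\dots,\xi_0$ of laws $w^{(N-1)},\dots,w^{(0)}$. By (5), the resulting laws of $(X_0,\dots,X_N)$ are consistent as $N$ varies.

Kolmogorov's extension theorem gives variables $X_n=\xi_n+MQ_n$, $n\ge0$, with laws $f^{(n)}$. They satisfy the hypotheses of Lemma 9(ii). Hence $\mathbf w$ is admissible and $X_0=\xi_0+M(K+Z)$, where $Z$ is independent of $(\xi_n)$ and has a PF law. By Edrei's theorem, its generating function lies in $\mathcal E$.

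**(c)⇒(a), and every pair occurs.** Take any pair $(\mathbf w,g)$ as in (c). Let $f^*$ be the law of $\xi_0+MK$, and let $\delta_k$ be the unit mass at $k$. By Lemma 9(i) and (8),
$$
f^*=\lim_{N\to\infty}D_{w^{(0)}}B\cdots D_{w^{(N-1)}}B\,\delta_{y_N+Mk_N} \tag{9}
$$
coefficientwise. By (3), $H_M(f^*)$ is TN.

For $f(x)=g(x^M)f^*(x)$ we have $H_M(f)=H_1(g)H_M(f^*)$, which is TN by Cauchy–Binet. The sections of $f$ are summable PF sequences, so they converge near the unit circle. Thus $f$ is normalized.

**Uniqueness.** Given a representation (c), put $X_n=\xi_n+M(K-A_n+Z)$. The law of $X_n$ is normalized, because $X_n-X_0$ is bounded. By Lemma 9(i), $X_{n+1}$ is independent of $\xi_n$. By (8), these laws satisfy (5).

Since the supports of the $w^{(n)}$ are nested, the laws also satisfy the support condition of Lemma 6. Hence they are the iterates of $f$, and $\mathbf w$ is the output of the algorithm. Then $g=p_r/\Phi_r^{\mathbf w}$ for any $r$ with $w_r^{(0)}>0$.

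**The form of $\Phi_r^{\mathbf w}$.** Take $g=1$. The nonzero sections of all iterates lie in $\mathcal E$. For $p$ as in (1), the distribution with generating function $p/p(1)$ has variance
$$
\operatorname{var}(p)=\gamma_++\gamma_-+\sum_{i,\pm}\frac{\alpha_i^\pm}{(1+\alpha_i^\pm)^2}+\sum_{i,\pm}\frac{\beta_i^\pm}{(1-\beta_i^\pm)^2}. \tag{10}
$$
By the description of the iterates just obtained, $\operatorname{Var}(K\mid\mathcal F_n)=\operatorname{var}(p^{(n)}_{\xi_n})$. The expectation of this quantity tends to $0$. So we can choose a nonzero section $u_n$ of $f^{(n)}$ with $\operatorname{var}(u_n)\to0$.

For $t>0$ and $0\le r<M$ with $w_r^{(n)}>0$, equation (6) gives
$$
\min(1,t)\sum_{s=0}^{M-1}p_s^{(n+1)}(t)\ \le\ \frac{p_r^{(n)}(t)}{w_r^{(n)}}\ \le\ \max(1,t)\sum_{s=0}^{M-1}p_s^{(n+1)}(t).
$$
Here the values are the sums of the series, possibly $+\infty$. So any two nonzero sections of the iterates have the same annulus of convergence. On the positive axis, their ratio is bounded by a constant times a power of $\max(t,1/t)$.

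In particular, all these sections have the same $\max_i\beta_i^+$ and the same $\max_i\beta_i^-$. By (10) applied to $u_n$, both maxima vanish. The sections then also have the same $\gamma_\pm=\lim_{t\to\infty}t^{-1}\log p(t^{\pm1})$, and these vanish for the same reason.

Finally, a common zero of the $\Phi_r^{\mathbf w}$ would be a negative number $-t$. By (4) it would be a zero of every $u_n$. This would give $\operatorname{var}(u_n)\ge t/(1+t)^2$ for all $n$, which is impossible. ∎

## 7. Proof of Theorem 2

Consider operators $(Jf)_k=a_kf_{k-1}+b_kf_k+c_kf_{k+1}$ with real $M$-periodic coefficients and $a_k,c_k>0$. Call $J$ *good* if there are nonzero complex numbers $v_k=|v_k|e^{i\varphi_k}$ and a constant $\lambda$ such that
$$
b_kv_k=a_kv_{k-1}+c_kv_{k+1},\qquad v_{k+M}=\lambda v_k,\qquad \varphi_k<\varphi_{k+1},\qquad \varphi_{k+M}<\varphi_k+\pi .
$$
The first condition says that $J$ annihilates the sequence $((-1)^kv_k)$.

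Since $M\ge2$, the numbers $v_{k-1},v_k,v_{k+1}$ lie in an open half-plane bounded by a line through $0$. Hence $b_k>0$. Goodness is clearly preserved when $J$ is multiplied on either side by a positive periodic diagonal operator.

**Commuting with $B$.** Suppose $J$ is good and $a_k+b_k+c_k=1$. With $(\nabla f)_k=f_k-f_{k-1}$, direct calculation gives $\nabla J=\hat J\nabla$, where
$$
(\hat Jf)_k=a_{k-1}f_{k-1}+(1-a_k-c_{k-1})f_k+c_kf_{k+1}.
$$
So $\hat J$ annihilates $((-1)^k\hat v_k)$, where $\hat v_k=v_k+v_{k-1}$. The argument of $\hat v_k$ lies strictly between $\varphi_{k-1}$ and $\varphi_k$, and $\hat v_k/v_k$ is periodic. Hence $\hat J$ is good.

The operator $\nabla B$ is multiplication by $1-x^M$, so it commutes with $\hat J$. Thus $\nabla JB=\hat J\nabla B=\nabla B\hat J$. Since $\nabla$ is injective on finitely supported sequences, $JB=B\hat J$ on those sequences.

**Claim.** *Let $J$ be good and let $f=D_0B\cdots D_{N-1}B\,\delta_k$, where the $D_n$ are positive periodic diagonal operators. Then $H_M(Jf)$ is TN.*

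For $N=0$, the sequence $Jf$ consists of three consecutive positive terms. The support of each row of $H_M(Jf)$ begins no earlier than that of the preceding row ends. So in every minor only the diagonal term can be nonzero.

For $N>0$, write $f=D_0Bf_1$. Since $JD_0$ has positive row sums, we can write $JD_0=\tilde DJ_1$, where $\tilde D$ is positive periodic diagonal and $J_1$ is good with row sums $1$. Then $Jf=\tilde DB\,\hat J_1f_1$. The claim follows from the induction hypothesis and (3).

**The multiplier property.** Let $R>0$ and $0<\theta<\pi/M$. Multiplication by $x+2R\cos\theta+R^2x^{-1}$ is good, with $v_k=R^{-k}e^{ik\theta}$.

By continuity, the claim extends to nonnegative $D_n$, and then to the limits (9). The multiplier commutes with multiplication by $g(x^M)$. So, by Theorem 1, it preserves total nonnegativity for every normalized $f$. Rescaling $x$ covers every convergent $f$, and the rank-one case is immediate. The value $\theta=\pi/M$ follows by continuity.

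Multiplication by $x$ shifts the columns of $H_M(f)$. Multiplication by $x+R$ multiplies $H_M(f)$ by a TN bidiagonal matrix. Factoring $h$ over $\mathbb R$ now proves the first assertion.

**Sharpness.** For $0<t<1$, let $f_k=d_k\,t^{k^2+M(M-1)k}$, where $d$ is $M$-periodic and $d_j=t^{(M-1)j(j-M)}$ for $0\le j\le M$. Up to positive row and column factors, $H_M(f)$ is the generalized Vandermonde matrix $(t^{-2Mij})$. So it is TN.

For $0\le j\le M$ we have $f_{j-Mi}=C_i\,t^{M(j-i)^2}$, with $C_i>0$ independent of $j$. Let $h=1+2x\cos\theta+x^2$. In $H_M(hf)$ take rows $1,\dots,M-1$ and columns $2,\dots,M$, divide row $i$ by $C_i$, and let $t\to0$.

The limit is the symmetric tridiagonal matrix of order $M-1$ with diagonal entries $2\cos\theta$ and off-diagonal entries $1$. Its least eigenvalue is $2\cos\theta-2\cos(\pi/M)$. For $\theta>\pi/M$ this is negative, so some principal minor is negative. Hence $H_M(hf)$ is not TN for small $t$. ∎

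## 8. Proof of Theorem 3

Let $\nu$ be a probability measure with distribution function $s$, and put $\phi(x)=s(x)-s(x-1)$. Then $\phi$ is the density of $\hat X+U$, where $\hat X$ has law $\nu$ and $U$ is independent and uniform on $[0,1)$.

Membership in $\mathcal R$ need only be tested on intervals $(a,b]$, since the other intervals are limits of these. Apply Lemma 5 to $(s(x_j-i))$, for increasing sequences $(x_j)_{j\in\mathbb Z}$ unbounded in both directions. For kernels on $\mathbb Z\times\mathbb R$ this gives
$$
\nu\in\mathcal R\iff s(x-i)\text{ is TN}\iff\phi(x-i)\text{ is TN}. \tag{11}
$$
In particular, $\mathcal R$ is closed under weak convergence: pass to the limit at continuity points of $s$, then use right continuity.

Extend a nondecreasing map $\chi:[0,1)\to[0,1)$ to $\mathbb R$ by $\chi(x+1)=\chi(x)+1$. Let $T_\chi\nu$ be the law of $\chi(\hat X+U)$. Preimages under $\chi$ of ordered intervals are ordered intervals. Integrating the minors of $\phi(x-i)$ over them shows that $T_\chi\mathcal R\subseteq\mathcal R$.

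The next lemma replaces Lemmas 6 and 8.

**Lemma 10.** *For $\mu\in\mathcal R$ there is a unique pair $(\chi,\nu)$ such that $\mu=T_\chi\nu$ and $\nu$ gives no mass to the open intervals on which $\chi$ is constant. Moreover $\nu\in\mathcal R$.*

*Proof.* Let $X$ have law $\mu$, and let $\omega$ be the law of its fractional part $\{X\}$. For $k\in\mathbb Z$ and $y\in[0,1)$ put
$$
\psi(k+y)=\mathbb P(\lfloor X\rfloor=k\mid\{X\}=y).
$$

Suppose $(\chi,\nu)$ is such a pair. The variable $\xi=\{\hat X+U\}$ is uniform, so $\chi$ is the quantile function of $\omega$. Given $\xi$, the integer part of $\chi(\hat X+U)$ equals $k$ with probability $\phi(k+\xi)$. By the condition on $\nu$, the function $\phi$ is constant on the open intervals where $\chi$ is constant. So $\phi(k+\xi)$ is almost surely a function of $\chi(\xi)$. Consequently
$$
\phi=\psi\circ\chi,\qquad s(x)=\sum_{k\ge0}\phi(x-k) \tag{12}
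$$
almost everywhere. This proves uniqueness.

For existence, let $\chi$ be the quantile function of $\omega$ and define $\phi$ and $s$ by (12). Then $\chi$ carries $\phi(x)\,dx$ to $\mu$.

Let $I_m(y)$ be the dyadic interval of length $2^{-m}$ containing $y$. By martingale convergence, for $\omega$-almost every $y$ and all $k$,
$$
\psi(k+y)=\lim_{m\to\infty}\frac{\mu(k+I_m(y))}{\omega(I_m(y))},\qquad \sum_k\psi(k+y)=1 .
$$
Since $\mu\in\mathcal R$, the kernel $\psi(y-i)$ is TN for $y$ in a $\mathbb Z$-periodic set of full $\mu$-measure. The preimage $E$ of this set under $\chi$ is periodic and has full Lebesgue measure.

As $\chi$ is monotone, $\phi(x-i)$ is TN on $\mathbb Z\times E$. By partial summation, so is $s(x-i)$. Letting one row index tend to $-\infty$ in a $2\times2$ minor shows that $s$ is nondecreasing on $E$. Its limits at $-\infty$ and $+\infty$ are $0$ and $1$.

The right limits of $s$ along $E$ therefore form the distribution function of a measure $\nu$, and $\nu\in\mathcal R$ by (11). By (12), $T_\chi\nu=\mu$, and $\nu$ gives no mass to the open intervals where $\chi$ is constant. ∎

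We now prove the theorem. If $\xi$ is uniform on $[0,1)$ and independent of $\hat X$, then, given $\hat X$, the variable
$$
\xi+\lfloor\hat X\rfloor+\mathbf 1[\xi<\{\hat X\}] \tag{13}
$$
is uniform on $[\hat X,\hat X+1)$. This is the analogue of (8).

Let $\mu\in\mathcal R$. Iterating Lemma 10 gives $\mu_0=\mu$ and $\mu_n=T_{\chi_n}\mu_{n+1}$, with all $\mu_n\in\mathcal R$. Put $\phi_n(x)=\mu_{n+1}((x-1,x])$. By (13) and Kolmogorov's extension theorem, there are pairs $(\xi_n,Q_n)$ such that:

- $Q_n+\xi_n$ has density $\phi_n$, so $Q_n+\chi_n(\xi_n)$ has law $\mu_n$;
- $Q_n=Q_{n+1}+\varepsilon_n$;
- $\xi_n$ is uniform and independent of $(\xi_m,Q_m)_{m>n}$.

The conditional law of $Q_n$ given $\xi_n$ is $(\phi_n(k+\xi_n))_k$, which is PF by (11). The law $(\mu[k,k+1))_k$ of $Q_0$ is a summable PF sequence, so $Q_0\in L^2$. Lemma 9(ii) and Edrei's theorem give the required representation.

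Conversely, let $(\chi_n)$ be admissible. By (13), the law of $\chi_0(\xi_0)+K_N$ is obtained by applying $T_{\chi_0}\cdots T_{\chi_{N-1}}$ to a point mass. So it lies in $\mathcal R$. By Lemma 9(i) and weak closedness, the law of $\chi_0(\xi_0)+K$ lies in $\mathcal R$. Adding $Z$ multiplies the defining matrices on the left by a TN Toeplitz matrix, so the law stays in $\mathcal R$.

For uniqueness, let $\mu_n$ be the law of $\chi_n(\xi_n)+K-A_n+Z$. By Lemma 9(i) and (13), $\mu_n=T_{\chi_n}\mu_{n+1}$. Admissibility gives the support condition of Lemma 10. Hence $\mu$ determines every $\chi_n$, and so the law of $K$. Finally, if $X$ has law $\mu$, then $\lfloor X\rfloor$ has the law of $K+Z$. The generating function of $Z$ is therefore determined by division near $z=1$. ∎
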